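# Optimal reduction without auxiliary hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ortega's optimal reduction attaches symplectic quotients to a proper canonical action of a Lie group $G$ on a Poisson manifold. Its point, orbit, polar, and two–stage versions were proved under additional hypotheses on the momentum value $\rho$. We remove these hypotheses.

The isotropy group $G_\rho$ always acts properly on the level set of $\rho$; the published counterexample is mistaken. The stages hypothesis always holds. The orbit reduction formula holds for a canonical invariant Dirac structure on $G/G_\rho$, with no closedness or von Neumann condition. We determine exactly when this structure is presymplectic, Poisson, or symplectic, and a converse theorem lists all the structures that occur.

We also give the exact form of singular Hamiltonian reduction by stages. For actions that are not proper, we show that point reduction survives with a modified quotient, while reduction by stages fails.

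# 1 Introduction

Consider a Lie group $G$ acting properly on a Poisson manifold $(M,\{\cdot,\cdot\})$, and suppose that the action is ***canonical***, that is, it preserves the bracket. The Hamiltonian vector fields of the invariant functions span an integrable distribution $A'_G$. The projection $\mathcal J:M\to M/A'_G$ onto its leaf space is the ***optimal momentum map*** of Ortega and Ratiu [OR02]. The group permutes the leaves, and we write $G_\rho$ and $\mathcal O_\rho$ for the isotropy group and the orbit of $\rho\in M/A'_G$.

Ortega [O02a, O02b] extended point reduction [MW74], orbit reduction [Mar76, KKS78], and reduction by stages to $\mathcal J$. The theory is expounded in [OR04, MMOPR07] and has a version for Dirac manifolds [JR10]. Ortega's theorems all assume more than the properness of the $G$–action.

Two later results are the closest to ours. Fernandes, Ortega, and Ratiu [FOR09] proved that the strata of $M/G$ are Poisson manifolds and identified their symplectic leaves with the orbit reduced spaces; see also [Sn03]. A symplectic structure on the *set* $\mathcal J^{-1}(\rho)/G_\rho$ is thus implicit in their work, although they keep the properness of the $G_\rho$–action as a hypothesis of optimal reduction. Mykytyuk and Stepin [MS08] proved the Lie algebraic stages hypothesis that governs free Hamiltonian actions on symplectic manifolds.

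We treat four topics.

**(i) Point and orbit reduction.** Theorems 3.1 and 3.13 of [O02b] assume that $G_\rho$ acts properly on $\mathcal J^{-1}(\rho)$, and [O02a] gives an example intended to show that this can fail. We prove that it never fails (Theorems 2.1 and 3.1) and locate the error in the example.

**(ii) Polar reduction.** Theorem 3.17 of [O02b] constructs a presymplectic form on $G/G_\rho$ when $G_\rho$ is closed and the action is weakly von Neumann. It proves nondegeneracy under a Whitney spanning condition. Our Theorem 3.3 has none of these assumptions and gives necessary and sufficient conditions for both conclusions. Theorem 3.5 shows that the resulting structures obey no further constraints.

**(iii) Reduction by stages.** Theorem 4.7 of [O02b] requires four actions to be proper, together with a stages hypothesis. We show that all five conditions are automatic (Theorem 4.1). No freeness or standard momentum map is needed. When there is a standard momentum map, Theorem 4.3 computes the whole, possibly disconnected, second stage space.

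**(iv) Actions that are not proper.** A form of point reduction holds for every group of Poisson diffeomorphisms (Theorem 3.7). Reduction by stages does not (Example 4.5).

# 2 The optimal momentum map and its level sets

## 2.1 Conventions and background

Manifolds are Hausdorff and second countable. A ***Lie subgroup*** is an immersed subgroup with countably many components. An injectively immersed submanifold $L\subset M$ is ***initial*** if every smooth map into $M$ with values in $L$ is smooth into $L$. Superscripts denote fixed vectors, and $V^\circ$ is the annihilator of $V$. We use the following standard facts.

- Every subgroup $K\subset G$ has a unique initial Lie group structure, a priori with any number of components. Its Lie algebra is $\{\xi\mid\exp\mathbb R\xi\subset K\}$ [Bou, Chapter III, §4.5].
- The leaves of a smooth integrable generalized distribution $D$ are initial submanifolds. A point where $D$ has rank $d$ has a ***Stefan chart*** onto $\mathbb R^d\times\mathbb R^{n-d}$, in which each slice $\mathbb R^d\times\{y\}$ lies in a leaf. If the span of a family of vector fields is invariant under their flows, it is integrable and its leaves are the orbits of those flows [St74, Su73].
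- If a Lie subgroup $K\subset G$ acts properly on $P$, then $G\times_KP$ is a manifold on which $G$ acts properly. The map $p\mapsto[e,p]$ is an injective immersion, and $G_{[e,p]}=K_p$.
- For a proper action, the Slice Theorem gives [OR02, Proposition 2.14]
$$\{\mathbf df(z)\mid f\in C^\infty(M)^G\}=\big((\mathfrak g\cdot z)^\circ\big)^{G_z}.\tag{2.1}$$
The invariant functions whose support has compact image in $M/G$ already realize these covectors, and they separate the orbits.

For a proper canonical action, $A'_G(z)=\{X_f(z)\mid f\in C^\infty(M)^G\}$. The level sets of $\mathcal J$ are the orbits of the flows of these vector fields [OR02]. The flows commute with $G$, so all points of a level set have the same compact isotropy group. Each level set lies in a symplectic leaf $(\mathcal L,\omega_{\mathcal L})$ of $M$. Our signs are $\omega_{\mathcal L}(X_f,\cdot)=\mathbf df$ and $\omega_{\mathcal L}(X_f,X_h)=\{f,h\}$.

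Put $V_z:=\mathfrak g\cdot z\cap T_z\mathcal L$, and let $V_z^\omega$ be its symplectic orthogonal in $T_z\mathcal L$. The Poisson tensor maps $(\mathfrak g\cdot z)^\circ$ equivariantly onto $V_z^\omega$. Averaging over $G_z$ and using (2.1), we get
$$A'_G(z)=(V_z^\omega)^{G_z}.\tag{2.2}$$

## 2.2 The stabilizer of a leaf

The next theorem involves no Poisson structure. We will apply it to $A'_G$, to the symplectic foliation, and to $A'_N$ for a normal subgroup $N$. Its classical model is the fact that a holonomy bundle is principal even when the holonomy group is not closed [KN63, Chapter II].

**Theorem 2.1 (Leaf stabilizers act properly)** *Let $G$ act properly on a manifold $M$ and preserve a smooth integrable generalized distribution $D$. Let $L$ be a leaf and $K:=\{g\in G\mid g\cdot L=L\}$, both with their initial structures. Then, for every $z\in L$:*

**(i)** *$G_z\subset K$ and $\mathfrak k=\{\xi\in\mathfrak g\mid\xi_M(z)\in T_zL\}$.*

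**(ii)** *$K$ acts smoothly and properly on $L$, and it has countably many components.*

**(iii)** *Every $G_z$–invariant covector on $T_zL$ that vanishes on $\mathfrak k\cdot z$ is the restriction of $\mathbf df(z)$ for some $f\in C^\infty(M)^G$.*

**Proof.** **(i)** Since $G$ permutes the leaves, an element that sends one point of $L$ into $L$ belongs to $K$. In particular $G_z\subset K$. The $K$–action on $L$ is smooth because $L$ is initial, so $\mathfrak k\cdot z\subset T_zL$.

Conversely, let $\xi_M(z)\in T_zL$ and $\gamma(t):=\exp t\xi\cdot z$. By invariance, $\dot\gamma(t)\in D(\gamma(t))$, and $D$ has constant rank $d=\dim L$ along $\gamma$. In a Stefan chart at $\gamma(t_0)$, the space $D(\gamma(t))$ contains $\mathbb R^d\times\{0\}$, and hence equals it. Thus $\gamma$ stays in one slice for $t$ near $t_0$. It follows that $\gamma(\mathbb R)\subset L$, so $\exp\mathbb R\xi\subset K$.

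**(ii)** Suppose that $z_n\to z$ and $k_n\cdot z_n\to z'$ in $L$, with $k_n\in K$. We need a subsequence of $(k_n)$ that converges in $K$. As the $G$–action is proper, we may assume that $k_n\to k$ in $G$. Then $k\cdot z=z'$, so $k\in K$. Replacing $k_n$ by $k^{-1}k_n$, we reduce to the case $k=e$ and $z'=z$.

Choose a linear splitting $\mathfrak g=\mathfrak m\oplus\mathfrak k$. For large $n$ we can write $k_n=\exp\zeta_n\exp\kappa_n$, with $\zeta_n\to0$ in $\mathfrak m$ and $\kappa_n\to0$ in $\mathfrak k$. By **(i)**, the map
$$\psi:\mathfrak m\times L\to M,\qquad\psi(\zeta,x):=\exp\zeta\cdot x,$$
is an immersion at $(0,z)$. It is therefore injective near that point. Now
$$\psi(\zeta_n,\exp\kappa_n\cdot z_n)=\psi(0,k_n\cdot z_n),$$
and both arguments tend to $(0,z)$ in $\mathfrak m\times L$. Hence $\zeta_n=0$ for large $n$, and $k_n=\exp\kappa_n\to e$ in $K$.

Finally, the orbit map $K\to L$ is proper and $L$ is $\sigma$–compact, so $K$ is $\sigma$–compact.

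**(iii)** By **(i)**, $T_zL\cap\mathfrak g\cdot z=\mathfrak k\cdot z$. The covector therefore extends to a covector on $T_zM$ that vanishes on $\mathfrak g\cdot z$. Averaging over $G_z$ does not change its values on $T_zL$ or on $\mathfrak g\cdot z$. Now apply (2.1). ■

**Example 2.2** The proposed counterexample in [O02a, §3] is the diagonal translation action of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ on $\mathbb T^2\times\mathbb T^2$. The symplectic form is $\omega_0\oplus\sqrt2\,\omega_0$, where $\omega_0$ is the area form. By (2.2), the level set through the origin is the injectively immersed dense plane
$$w\in\mathbb R^2\longmapsto([-\sqrt2\,w],[w]).$$
It meets the diagonal exactly when $w\in\Lambda:=(1+\sqrt2)^{-1}\mathbb Z^2$. Thus $G_\rho\simeq\Lambda$ is dense in $\mathbb T^2$, but it acts on the level set as a lattice acts on $\mathbb R^2$. This action is proper.

The argument in [O02a] takes distinct $k_n\in G_\rho$ tending to $e$ in $G$ and infers that $k_n\cdot z\to z$ in the level set. That convergence holds in $M$, but not in the manifold topology of the level set. ♦

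# 3 Optimal reduction

In Sections 3.1 and 3.2 the action is proper and canonical, and $\rho\in M/A'_G$ is arbitrary. We write $L:=\mathcal J^{-1}(\rho)$ and $Q:=\mathcal J^{-1}(\mathcal O_\rho)=G\cdot L$. The isotropy group of the points of $L$ is $H$, and the symplectic leaf containing $L$ is $\mathcal L$.

## 3.1 Point and orbit reduction

**Theorem 3.1 (Unconditional point and orbit reduction)** *For every $\rho\in M/A'_G$:*

**(i)** *$G_\rho$ acts properly on $L$, and $\pi_\rho:L\to M_\rho:=L/G_\rho$ is a principal $G_\rho/H$–bundle. There is a unique symplectic form $\omega_\rho$ on $M_\rho$ such that*
$$\pi_\rho^*\omega_\rho=\omega_{\mathcal L}|_L.\tag{3.1}$$

**(ii)** *$Q$ is an initial submanifold of $M$, equivariantly diffeomorphic to $G\times_{G_\rho}L$. The projection $\pi_{\mathcal O_\rho}:Q\to Q/G\simeq M_\rho$ is a submersion.*

We denote by $\omega_{\mathcal O_\rho}$ the form on $Q/G$ that corresponds to $\omega_\rho$.

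**Proof.** Properness is Theorem 2.1 for $D=A'_G$. Given properness, the remaining claims are those of [O02b, Theorems 3.1 and 3.13]. We include a short argument.

**(i)** The group $H$ is the kernel of the action on $L$, and $G_\rho/H$ acts freely and properly. The form $\omega_{\mathcal L}|_L$ is closed and $G_\rho$–invariant. A vector $v\in T_zL$ lies in its kernel exactly when $\mathbf df(v)=0$ for all invariant $f$. As $H$ acts trivially on $T_zL$, Theorem 2.1 **(iii)** shows that this kernel is $\mathfrak g_\rho\cdot z$. So the form descends to a symplectic form.

**(ii)** By Theorem 2.1 **(i)**, $[g,z]\mapsto g\cdot z$ is an injective immersion of $G\times_{G_\rho}L$ onto $Q$. Its tangent spaces are $\mathfrak g\cdot m+A'_G(m)$. This distribution is invariant under the flows of the $\xi_M$ and the $X_f$, so it is integrable, and its leaves in $Q$ are the sets $gG^0\cdot L$.

Thus $Q$ is a countable union of leaves of one dimension $d$. In a Stefan chart at a point of $Q$ it has the form $\mathbb R^d\times T$ with $T$ countable. A smooth map with values in $Q$ therefore stays locally in one slice, so $Q$ is initial. Finally, $\pi_{\mathcal O_\rho}$ is the submersion $[g,z]\mapsto\pi_\rho(z)$. ■

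## 3.2 The polar reduced spaces

The ***polar reduced space*** is $\mathcal O_\rho\simeq G/G_\rho$. By Example 2.2 it need not be a manifold, so we describe its invariant geometry through $\mathfrak g$, as is classical for homogeneous symplectic spaces [Ch74]. For any Lie subgroup $K$, the tangent bundle of $G/K$ will mean the set $G\times_K(\mathfrak g/\mathfrak k)$.

**Definition 3.2** *An **invariant Dirac structure** on $G/K$ is a pair $(\mathfrak s,c)$, where $\mathfrak s\subset\mathfrak g$ is a subalgebra containing $\mathfrak k$ and $c$ is a real two–cocycle on $\mathfrak s$ with $\mathfrak k\subset\ker c$. Both are required to be $\mathrm{Ad}_K$–invariant. The structure is **presymplectic** if $\mathfrak s=\mathfrak g$, **Poisson** if $\ker c=\mathfrak k$, and **symplectic** if both conditions hold.*

The pair determines the distribution $E:=G\times_K(\mathfrak s/\mathfrak k)$ and a two–form $\omega'$ on $E$. Their pullbacks to $G$ are a foliation and a closed form along its leaves. For closed $K$ these are the $G$–invariant Dirac structures in the sense of Courant [Co90], and the three adjectives have their usual meaning.

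Let $\mathcal J_{\mathcal O_\rho}:Q\to G/G_\rho$ be the restriction of $\mathcal J$. Its derivative is the equivariant map given at $z\in L$ by
$$\xi_M(z)+u\longmapsto\xi+\mathfrak g_\rho,\qquad\xi\in\mathfrak g,\ u\in T_zL.$$
By Theorem 2.1 **(i)**, this formula is well defined whether or not $G_\rho$ is closed.

**Theorem 3.3 (Unconditional polar reduction)** *Let $\rho\in M/A'_G$ and $z\in L$ be arbitrary.*

**(i)** *There is a unique invariant Dirac structure on $G/G_\rho$, with distribution $E$ and form $\omega'_{\mathcal O_\rho}$, that has the following two properties at every $m\in Q$. A vector $v\in T_mQ$ is the value of a Hamiltonian vector field if and only if $T_m\mathcal J_{\mathcal O_\rho}\cdot v\in E$. Whenever $f,h\in C^\infty(M)$ are such that $v=X_f(m)$ and $w=X_h(m)$ are tangent to $Q$,*
$$\{f,h\}(m)=\pi_{\mathcal O_\rho}^*\omega_{\mathcal O_\rho}(v,w)+\mathcal J_{\mathcal O_\rho}^*\omega'_{\mathcal O_\rho}(v,w).\tag{3.2}$$
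*This structure is given by*
$$\mathfrak s_\rho=\{\xi\in\mathfrak g\mid\xi_M(z)\in T_z\mathcal L\},\qquad c_\rho(\xi,\eta)=\omega_{\mathcal L}(\xi_M(z),\eta_M(z)).\tag{3.3}$$

**(ii)** *It is presymplectic if and only if $\mathfrak g\cdot z\subset T_z\mathcal L$.*

**(iii)** *Let $W:=V_z\cap V_z^\omega$. There is an isomorphism of $H$–modules*
$$\ker c_\rho/\mathfrak g_\rho\simeq W/W^H.\tag{3.4}$$
*Hence the structure is Poisson if and only if $H$ acts trivially on $W$. This always holds when $z$ lies in the open dense union of the principal orbits, and in particular for free actions.*

**Proof.** **(i)** Let $S$ be the stabilizer of $\mathcal L$. It contains $G_\rho$ and preserves $\omega_{\mathcal L}$. Theorem 2.1, applied to the symplectic foliation, shows that $\mathfrak s_\rho$ is the Lie algebra of $S$. So $\mathfrak s_\rho$ is an $\mathrm{Ad}_{G_\rho}$–invariant subalgebra that contains $\mathfrak g_\rho$ and does not depend on $z$.

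The Hamiltonian flows of invariant functions preserve $\omega_{\mathcal L}$ and every $\xi_M$. Hence $c_\rho$ does not depend on $z\in L$ either. Comparing its expressions at $z$ and $k\cdot z$, for $k\in G_\rho$, shows that it is $\mathrm{Ad}_k$–invariant.

The pullback of $\omega_{\mathcal L}$ by $s\mapsto s\cdot z$ is a closed left invariant form on $S$ with value $c_\rho$ at $e$. So $c_\rho$ is a cocycle. For invariant $f$ and $\xi\in\mathfrak s_\rho$ we have $\omega_{\mathcal L}(X_f,\xi_M)=\mathbf df(\xi_M)=0$, that is,
$$\omega_{\mathcal L}(T_zL,\mathfrak s_\rho\cdot z)=0.\tag{3.5}$$
In particular $\mathfrak g_\rho\subset\ker c_\rho$, and (3.3) is an invariant Dirac structure.

By equivariance, it suffices to check the two properties at points $z\in L$. Write $v=\xi_M(z)+u$ and $w=\eta_M(z)+u'$ with $u,u'\in T_zL$. Then $v\in T_z\mathcal L$ if and only if $\xi\in\mathfrak s_\rho$, which is the first property. If $\xi,\eta\in\mathfrak s_\rho$, then (3.5) gives
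$$\omega_{\mathcal L}(v,w)=\omega_{\mathcal L}(u,u')+c_\rho(\xi,\eta).$$
By (3.1), this is (3.2). Uniqueness follows from the surjectivity of $T_z\mathcal J_{\mathcal O_\rho}$.

**(ii)** This is immediate from (3.3).

**(iii)** Since $V_z=\mathfrak s_\rho\cdot z$, the $H$–equivariant map $\xi\mapsto\xi_M(z)$ sends $\ker c_\rho$ onto $W$. By (2.2), $W^H=\mathfrak g\cdot z\cap T_zL$. The preimage of this space is $\mathfrak g_\rho$, by Theorem 2.1 **(i)**. This proves (3.4).

On a principal orbit, $H$ acts trivially on $T_zM/\mathfrak g\cdot z$. It then acts trivially on the dual space $(\mathfrak g\cdot z)^\circ$, and on its image $V_z^\omega\supset W$. ■

**Remark 3.4** The weak von Neumann condition asks that each $\xi_M(z)$ be the Hamiltonian vector of a function that is defined on a $\mathcal J$–saturated open set and is constant on the level sets. It implies the condition in **(ii)**, but it is strictly stronger. In Example 2.2 every level set is dense, so the von Neumann condition fails, and $G_\rho$ is not closed. Nevertheless, the polar reduced space is symplectic, with $c_\rho=(1+\sqrt2)\,\omega_0$.

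For symplectic $M$ and closed $G_\rho$, the criterion in **(iii)** reduces to that of [O02b, Theorem 3.19]. ♦

## 3.3 The structures that occur

Since $H$ is compact, (3.4) implies that $\ker c_\rho/\mathfrak g_\rho$ has no nonzero $H$–fixed vectors. This is the only restriction. The proof of the next theorem is in the appendix.

**Theorem 3.5 (Converse to optimal reduction)** *Let $G$ be a Lie group, $K\subset G$ a Lie subgroup, and $H$ a compact normal subgroup of $K$. Let $P\to\Sigma$ be a principal $K/H$–bundle with connected total space over a symplectic manifold, and let $(\mathfrak s,c)$ be an invariant Dirac structure on $G/K$. The following are equivalent:*

**(i)** *There are a proper canonical $G$–action on a Poisson manifold $M$ and a value $\rho$ with $G_\rho=K$ and $(\mathfrak s_\rho,c_\rho)=(\mathfrak s,c)$, such that $\mathcal J^{-1}(\rho)\to M_\rho$ is $K$–equivariantly isomorphic to $P\to\Sigma$ over a symplectomorphism.*

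**(ii)** *$(\ker c/\mathfrak k)^H=0$.*

*If these conditions hold and $\mathfrak s=\mathfrak g$, then $M$ can be chosen symplectic.*

**Corollary 3.6** *Every Lie subgroup $K\subset G$, closed or not, equals $G_\rho$ for some proper canonical $G$–action.*

**Proof.** Take $H=\{e\}$, $(\mathfrak s,c)=(\mathfrak k,0)$, and $\Sigma=\mathbb C\setminus\mathbb Z$. The group $\pi_1(\Sigma)$ is free of infinite rank, so some homomorphism $\pi_1(\Sigma)\to K$ has an image that meets every component of $K$. The associated flat bundle $P$ is connected. ■

## 3.4 Beyond proper actions

Theorem 3.1 is false for general canonical actions. For the cotangent lift of an irrational flow on $\mathbb T^2$, the level sets are two–tori, $G_\rho=\mathbb R$, and the quotient $\mathbb T^2/\mathbb R$ is not a manifold. It does extend if we use complete flows and identify the points that their Hamiltonians cannot distinguish. The construction is in the spirit of [Sn03], but it assumes nothing about the orbit space. The proof is in the appendix.

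**Theorem 3.7 (Point reduction by an arbitrary group)** *Let $A$ be any group of Poisson diffeomorphisms of $M$. Let $\mathcal C$ be the set of $A$–invariant smooth functions with complete Hamiltonian vector field, and let $L$ be an orbit of the group generated by their flows. Define $p:L\to\bar L$ by identifying two points when every $f\in\mathcal C$ takes the same value at both.*

*Then $L$ is an initial submanifold, and $\bar L$ has a unique structure of symplectic manifold $(\bar L,\bar\omega)$ such that $p$ is a submersion and*
$$p^*\bar\omega(X_f,X_h)=\{f,h\}|_L,\qquad f,h\in\mathcal C.$$
*If $A$ is given by a proper Lie group action, then $L$ is a level set $\mathcal J^{-1}(\rho)$ and $\bar L=M_\rho$.*

# 4 Optimal reduction by stages

Let $G$ act properly and canonically on $M$, and let $N$ be a closed normal subgroup. We write $\mathcal J_G$ and $\mathcal J_N$ for the two optimal momentum maps. Since $C^\infty(M)^G\subset C^\infty(M)^N$, each level set $L_\rho:=\mathcal J_G^{-1}(\rho)$ lies in one level set $L_\nu:=\mathcal J_N^{-1}(\nu)$. We write $\nu=\pi_N(\rho)$.

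By normality, $G$ preserves $C^\infty(M)^N$ and hence $A'_N$. Let $G_\nu$ and $N_\nu$ be the stabilizers of $L_\nu$ in $G$ and $N$, and set $H_\nu:=G_\nu/N_\nu$. Theorem 3.1 provides the first stage quotient $\pi_\nu:L_\nu\to M_\nu=L_\nu/N_\nu$.

## 4.1 The reduction by stages theorem

**Theorem 4.1 (Unconditional reduction by stages)** *Let $\rho\in M/A'_G$ be arbitrary and $\nu=\pi_N(\rho)$.*

**(i)** *$H_\nu$ is a Lie group that acts properly and canonically on $M_\nu$.*

**(ii)** *$\pi_\nu$ restricts to a surjective submersion from $L_\rho$ onto a level set $L_\sigma:=\mathcal J_{H_\nu}^{-1}(\sigma)$. The assignment $\rho\mapsto\sigma$ induces a bijection*
$$\pi_N^{-1}(\nu)/N_\nu\longrightarrow M_\nu/A'_{H_\nu}.\tag{4.1}$$

**(iii)** *$(H_\nu)_\sigma=G_\rho N_\nu/N_\nu$, and the map*
$$F:M_\rho\longrightarrow(M_\nu)_\sigma,\qquad\pi_\rho(z)\longmapsto\pi_\sigma(\pi_\nu(z)),$$
*is a symplectomorphism.*

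The ***stages hypothesis*** of [O02b, Definition 4.6] asks that two values $\rho,\rho'$ with the same $\nu$ and $\sigma$ be related by an element of the preimage of $(H_\nu)_\sigma$ in $G_\nu$. By (4.1), they are always related by an element of $N_\nu$.

**Proof.** **(i)** The subgroup $N_\nu=N\cap G_\nu$ is closed and normal in $G_\nu$. Its Lie algebra as a closed subgroup is $\mathfrak n\cap\mathfrak g_\nu=\mathfrak n_\nu$, so this smooth structure is its initial one. The group $G_\nu$ preserves the symplectic leaf $\mathcal L\supset L_\nu$ and its form. By (3.1), the induced smooth action of $H_\nu$ on $M_\nu$ is canonical.

Theorem 2.1, applied to the action of $G$ and to $D=A'_N$, shows that $G_\nu$ acts properly on $L_\nu$. Any compact set $B\subset M_\nu$ is contained in the image of a compact set $\tilde B\subset L_\nu$. A coset that moves a point of $B$ into $B$ has a representative in the compact set $\{g\in G_\nu\mid g\cdot\tilde B\cap\tilde B\neq\emptyset\}$. So $H_\nu$ acts properly.

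**(ii)** We first show that
$$T_z\pi_\nu\big(A'_G(z)\big)=A'_{H_\nu}(\pi_\nu(z))\qquad\text{for all }z\in L_\nu.\tag{4.2}$$
A function $f\in C^\infty(M)^G$ induces $f_\nu\in C^\infty(M_\nu)^{H_\nu}$. By (3.1), $X_f|_{L_\nu}$ is $\pi_\nu$–related to $X_{f_\nu}$, which gives one inclusion.

Conversely, let $\phi\in C^\infty(M_\nu)^{H_\nu}$. The function $\phi\circ\pi_\nu$ is $G_\nu$–invariant, so its differential at $z$ is $G_z$–invariant and vanishes on $\mathfrak g_\nu\cdot z$. By Theorem 2.1 **(iii)**, this differential is the restriction of $\mathbf df(z)$ for some $f\in C^\infty(M)^G$. Then $X_\phi=X_{f_\nu}$ at $\pi_\nu(z)$, and (4.2) follows.

The map $\pi_\nu$ sends integral curves of $X_f$ to integral curves of $X_{f_\nu}$. It therefore sends each $L_{\rho'}\subset L_\nu$ into a single level set of $\mathcal J_{H_\nu}$. The restricted map is smooth because level sets are initial, and it is a submersion by (4.2). Its image is thus open in that level set.

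If $\pi_\nu(L_{\rho'})$ meets $\pi_\nu(L_{\rho''})$, then $\rho''=n\cdot\rho'$ for some $n\in N_\nu$, and the two images coincide. These images cover $M_\nu$, so they partition each level set of $\mathcal J_{H_\nu}$ into open sets. Level sets are connected. Hence each image is a whole level set, and (4.1) is a bijection.

**(iii)** Clearly $G_\rho\subset G_\nu$. By (4.1), a coset $gN_\nu$ fixes $\sigma$ exactly when $g\cdot\rho\in N_\nu\cdot\rho$. This gives the formula for $(H_\nu)_\sigma$.

The surjective submersion $\pi_\sigma\circ\pi_\nu:L_\rho\to(M_\nu)_\sigma$ is therefore constant on $G_\rho$–orbits. Two points of $L_\rho$ with the same image differ by an element of $G$, and that element must lie in $G_\rho$. So $F$ is a bijective submersion, hence a diffeomorphism. By (3.1), both $\omega_\rho$ and $F^*\omega_\sigma$ pull back to $\omega_{\mathcal L}|_{L_\rho}$, so they are equal. ■

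Remark 3.2 of [O02b] warns that Poisson optimal reduction cannot simply be done leaf by leaf, because $G$ need not preserve the symplectic leaves. The case $N=\{e\}$ shows that it can, once $G$ is replaced by the stabilizer of the leaf.

**Corollary 4.2** *The stabilizer $S$ of a symplectic leaf $\mathcal L$ acts properly and canonically on $\mathcal L$. The optimal level sets of this action are the level sets of $\mathcal J_G$ contained in $\mathcal L$, and the corresponding reduced spaces coincide.*

## 4.2 Globally Hamiltonian actions

Now let $M$ be symplectic, with an equivariant momentum map $\mathbf J:M\to\mathfrak g^*$, and put $M_H:=\{z\mid G_z=H\}$. The level sets of $\mathcal J_G$ are the components of the sets $\mathbf J^{-1}(\mu)\cap M_H$ [OR02, Theorem 3.6]. So the one–shot space
$$M_{\mu,H}:=\big(\mathbf J^{-1}(\mu)\cap M_H\big)/N_{G_\mu}(H)$$
is a disjoint union of spaces $M_\rho$. Here $N_{G_\mu}(H)$ is the normalizer of $H$ in $G_\mu$.

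Fix $m\in M$ and set $\mu:=\mathbf J(m)$, $H:=G_m$, $\eta:=\mu|_{\mathfrak n}$, and $C:=H\cap N$. Define
$$\hat G:=\{g\in G\mid g\cdot\eta=\eta,\ gCg^{-1}=C\},\qquad\hat N:=\hat G\cap N,$$
$$Z:=\{z\in M\mid\mathbf J(z)|_{\mathfrak n}=\eta,\ N_z=C\},$$
$$Y:=\{z\in Z\mid\mathbf J(z)|_{\hat{\mathfrak g}}=\mu|_{\hat{\mathfrak g}},\ G_z\hat N=H\hat N\}.$$

In [O02b, §4.4] the first stage space is $Z/\hat N$. The second stage fixes a momentum value and an isotropy group for the action of $\hat G/\hat N$, and these are the two conditions that define $Y$. Accordingly, we define the ***second stage space*** $M_2$ as the image of $Y$ in $Z/\hat G$. The set $Y$ is a union of level sets of $\mathcal J_G$. By Theorem 4.1 **(ii)**, $M_2$ is a disjoint union of spaces $(M_\nu)_\sigma$, which gives it its symplectic structure.

Theorem 4.12 of [O02b] identifies $M_2$ with $M_{\mu,H}$ under a group theoretic Hamiltonian Stages Hypothesis. The general answer is the following.

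**Theorem 4.3 (Singular Hamiltonian reduction by stages)** *Let $\mathcal I$ be the set of isotropy groups $H'$ of points of $\mathbf J^{-1}(\mu)$ such that $H'\cap N=C$ and $H'\hat N=H\hat N$. There is a natural symplectomorphism*
$$M_2\simeq\bigsqcup_{[H']}M_{\mu,H'},$$
*where $H'$ runs over $\mathcal I$ up to conjugacy in $G_\mu$. In particular, $M_{\mu,H}$ is always open and closed in $M_2$. It is all of $M_2$ if and only if every member of $\mathcal I$ is $G_\mu$–conjugate to $H$.*

**Proof.** The spaces $Z/\hat G$ and $M_{\mu,H'}$ inject into $M/G$. Two spaces $M_{\mu,H'}$ have equal images if the groups are $G_\mu$–conjugate, and disjoint images otherwise. By Theorem 4.1 **(iii)**, it suffices to show that both sides have the same image in $M/G$.

The set $Y\cap\mathbf J^{-1}(\mu)$ is the union of the sets $\mathbf J^{-1}(\mu)\cap M_{H'}$ with $H'\in\mathcal I$. Moreover, $\hat N$ preserves $Z$ and the condition $G_z\hat N=H\hat N$. So we only need to move each $z\in Y$ into $\mathbf J^{-1}(\mu)$ by an element of $\hat N$. We use a $C$–equivariant form of the coadjoint orbit lemma behind the free case [MS08], which goes back to Pukánszky; see also [Z14].

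Both $\mu$ and $\mathbf J(z)$ lie in the affine space
$$\mathcal V:=\{\lambda\in(\mathfrak g^*)^C\mid\lambda=\mu\text{ on }\mathfrak n+\hat{\mathfrak g}\}.$$
Let $\mathfrak g_\eta:=\{x\in\mathfrak g\mid\eta([x,\mathfrak n])=0\}$ and $\mathfrak n_\eta:=\mathfrak n\cap\mathfrak g_\eta$. Then $\mathfrak g_\eta^C\subset\hat{\mathfrak g}\subset\mathfrak g_\eta$. For $\lambda\in\mathcal V$ and $\xi\in\mathfrak n_\eta^C$, the covector $\lambda([\xi,\cdot])$ is $C$–invariant and vanishes on $\mathfrak n+\hat{\mathfrak g}$. Hence the connected subgroup $N_1\subset\hat N$ with Lie algebra $\mathfrak n_\eta^C$ preserves $\mathcal V$.

We claim that these covectors fill $T_\lambda\mathcal V$. Since $(\mathfrak g^*)^C$ is dual to $\mathfrak g^C$, it is enough to show that any $x\in\mathfrak g^C$ annihilated by all of them lies in $\mathfrak n+\hat{\mathfrak g}$.

For such an $x$, the linear form $\eta([\cdot,x])$ on $\mathfrak n$ is $C$–invariant and vanishes on $\mathfrak n_\eta^C$. By averaging, it vanishes on $\mathfrak n_\eta$, which is the kernel of the skew form $\eta([\cdot,\cdot])$ on $\mathfrak n$. It therefore equals $\eta([\cdot,y])$ for some $y\in\mathfrak n$. Averaging again, we may take $y\in\mathfrak n^C$. Then $x-y\in\mathfrak g_\eta^C\subset\hat{\mathfrak g}$, which proves the claim.

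All $N_1$–orbits in the connected space $\mathcal V$ are thus open, so $N_1$ acts transitively on it. ■

## 4.3 Examples: the limits of reduction by stages

**Example 4.4** Several classes can occur in Theorem 4.3. Let $G=\{1,r_1,r_2,r_3\}$ act on $S^2$, where $r_i$ is the half turn about the $i$th axis. Take $N=\{1,r_3\}$ and $H=\{1,r_1\}$. Then $\mathcal I$ consists of $H$ and $\{1,r_2\}$, which are not conjugate. The space $M_{0,H}$ is one point, while $M_2$ has two. ♦

**Example 4.5** The properness of the $G$–action cannot be removed from Theorem 4.1. Give $\mathbb T^2\times\mathbb R^2$ the Poisson structure whose leaves are the tori $(\mathbb T^2\times\{s\},\omega_0)$. Let $G=\mathbb Z$ act through $(\theta,s)\mapsto(\theta+s,s)$.

For a dense set of $s$, the orbits are dense in the torus. Invariant functions therefore depend only on $s$, and every one–shot reduced space is a point. With $N=\{0\}$, the first stage space at $s=0$ is $\mathbb T^2$ with the trivial action, so the second stage space is $\mathbb T^2$. The same happens with the quotients of Theorem 3.7. ♦

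# 5 Appendix

## 5.1 Proof of Theorem 3.5

That **(i)** implies **(ii)** follows from (3.4). Assume **(ii)** and put $\mathfrak r:=\ker c$. The group $K$ acts properly on $P$, with all isotropy groups equal to $H$. Let $\omega_P$ be the pullback to $P$ of the symplectic form of $\Sigma$.

**A presymplectic manifold.** Let $S^0\subset G$ be the connected subgroup with Lie algebra $\mathfrak s$. It contains $K^0$ and is normalized by $K$. So $S:=S^0K$ is a Lie subgroup with Lie algebra $\mathfrak s$. It acts properly on $R:=S\times_KP$.

Let $\tilde c$ be the left invariant form on $S$ defined by $c$. By Definition 3.2, the form $\tilde c+\omega_P$ on $S\times P$ is closed and $K$–basic. It descends to a closed $S$–invariant form $\omega_R$ on $R$. At $z\in P\subset R$ we have $T_zR=\mathfrak s\cdot z+T_zP$ and $\mathfrak s\cdot z\cap T_zP=\mathfrak k\cdot z$, and
$$\omega_R(\xi\cdot z+u,\eta\cdot z+u')=c(\xi,\eta)+\omega_P(u,u').\tag{5.1}$$
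Thus $\mathcal N:=\ker\omega_R$ has constant rank, with $\mathcal N_z=\mathfrak r\cdot z$. The $\omega_R$–orthogonal of $\mathfrak s\cdot z$ is $\mathfrak r\cdot z+T_zP$.

**A symplectic manifold.** We carry out Gotay's coisotropic embedding [Go82] equivariantly. An $S$–invariant metric on $R$ gives an equivariant embedding $\mathcal N^*\subset T^*R$. On $\mathcal N^*$, add the pullback of $\omega_R$ to the restriction of the canonical form of $T^*R$. The sum $\omega$ is closed and invariant. Along the zero section $R$ it is nondegenerate, it restricts to $\omega_R$, and $\mathcal N_z^\omega=T_zR$.

Let $X\supset R$ be the invariant open set where $\omega$ is nondegenerate. The $S$–action on $X$ is proper, because $X$ maps equivariantly to $R$.

For $z\in P$, the inclusion $\mathcal N_z\subset\mathfrak s\cdot z$ gives $(\mathfrak s\cdot z)^\omega\subset T_zR$. Hence $(\mathfrak s\cdot z)^\omega=\mathfrak r\cdot z+T_zP$. The group $H$ fixes $T_zP$ pointwise, and by **(ii)** it has no nonzero fixed vectors in $(\mathfrak r\cdot z+T_zP)/T_zP\simeq\mathfrak r/\mathfrak k$. Therefore
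$$\big((\mathfrak s\cdot z)^\omega\big)^H=T_zP.\tag{5.2}$$

**A Poisson manifold.** Give $G\times X$ the product of the zero Poisson structure on $G$ and the symplectic structure on $X$. The quotient $M:=G\times_SX$ is a Poisson manifold with a proper canonical $G$–action. It is symplectic if $\mathfrak s=\mathfrak g$.

At $z\in P$, the tangent space to the symplectic leaf is $(T_zX,\omega)$. We have $G_z=H$, and $\xi_M(z)\in T_zX$ if and only if $\xi\in\mathfrak s$. By (2.2) and (5.2), $A'_G(z)=T_zP$.

The translates $g\cdot P$ are thus connected integral manifolds of $A'_G$, each open in a level set. They partition the closed submanifold $G\times_SR=G\times_KP$. The Hamiltonian vector fields of invariant functions are tangent to this submanifold, so it contains the whole level set through $z$. That level set is connected, hence equal to $P$.

The stabilizer of $P$ is $K$. Comparing (5.1) with (3.1) and (3.3) identifies $M_\rho$ with $\Sigma$ and $(\mathfrak s_\rho,c_\rho)$ with $(\mathfrak s,c)$. ■

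## 5.2 Proof of Theorem 3.7

Let $\Gamma$ be the group generated by the flows, and write $x\sim y$ when $p(x)=p(y)$. The elements of $\Gamma$ are Poisson diffeomorphisms that commute with $A$. They therefore preserve $\mathcal C$, the relation $\sim$, and the span of the $X_f$ with $f\in\mathcal C$. So $L$ is a leaf of this span, and it lies in a symplectic leaf $\mathcal L$.

The kernel $\mathcal N$ of $\omega_{\mathcal L}|_L$ is the common kernel of the forms $\mathbf df|_{TL}$ with $f\in\mathcal C$. Since $\Gamma$ is transitive on $L$, it has constant codimension $r$.

**Charts.** Given $z\in L$, choose $\mathbf f=(f_1,\ldots,f_r)\in\mathcal C^r$ and a neighborhood $U\subset L$ of $z$ on which $\mathbf f$ is a submersion with connected fibers. On $U$ we have $\ker T\mathbf f=\mathcal N$, so every member of $\mathcal C$ is constant on these fibers. Hence $\mathbf f$ induces a bijection of $p(U)$ onto the open set $\mathbf f(U)\subset\mathbb R^r$.

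**Compatibility.** Let $(U',\mathbf f')$ be a second chart, and suppose that $z\in U$ and $z'\in U'$ satisfy $z\sim z'$. Choose $h_1,\ldots,h_d\in\mathcal C$ whose Hamiltonian vectors form a basis of $T_zL$. For $t\in\mathbb R^d$, let $\gamma_t\in\Gamma$ be the composition of their flows at the times $t_1,\ldots,t_d$.

The map $t\mapsto\gamma_t(z)$ is a local diffeomorphism at $0$. So $\theta(\gamma_t(z)):=\gamma_t(z')$, for small $t$, defines a smooth map near $z$ with $\theta(z)=z'$ and $\theta(x)\sim x$. It follows that the overlap of the two charts is open. The transition map is locally $\mathbf f'\circ\theta\circ s$, where $s$ is a local section of $\mathbf f$ through $z$, so it is smooth.

With this atlas, $p$ is a submersion and $\ker Tp=\mathcal N$. The space $\bar L$ is second countable because $p$ is open. It is Hausdorff because the members of $\mathcal C$ induce smooth functions $\bar f$ that separate its points.

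**The form.** At each $z\in L$, the form $\omega_{\mathcal L}|_L$ induces a nondegenerate form on $T_{p(z)}\bar L$. The covectors $\mathbf d\bar f$ span the dual space, and the corresponding Poisson tensor sends $(\mathbf d\bar f,\mathbf d\bar h)$ to $\{f,h\}(z)$. This number is the derivative of $f$ along the flow of $X_h$. That flow preserves $\sim$, so the number depends only on $p(z)$. Thus $\omega_{\mathcal L}|_L$ descends to a nondegenerate form $\bar\omega$. Smoothness, closedness, and uniqueness follow because $p$ is a surjective submersion.

**Proper actions.** If the support of an invariant function has compact image in $M/G$, equivariance gives its flow a uniform existence time, so the function belongs to $\mathcal C$. By Section 2.1, the Hamiltonian vector fields of such functions span $A'_G$, and the functions separate the $G$–orbits. Hence $L=\mathcal J^{-1}(\rho)$ and $\bar L=L/G_\rho$. ■
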